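\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\un}{\underline}
\newcommand{\ot}{\otimes}
\newcommand{\bT}{\overline T}
\newcommand{\tS}{\widetilde S}
\newcommand{\tV}{\widetilde V}

\begin{document}

\title[Simple Lie algebras with standard tori]{Simple Lie algebras with standard tori. A short proof in the non-Melikian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

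\begin{abstract}
Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $p>3$. Premet and Strade showed that $L$ is classical or of Cartan type provided that all tori of maximal dimension in its $p$-envelope are standard. We give a short proof of this theorem, starting from the same description of $1$- and $2$-sections. The study of the graded algebra attached to the subalgebra $Q(L,T)$, and the separate treatment of algebras with Hamiltonian $2$-sections, are replaced by an elementary analysis of the module $L/Q(L,T)$. This leads to one formula for the standard maximal subalgebra, valid in all cases.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Throughout, $F$ is an algebraically closed field of characteristic $p>3$, $L$ is a finite-dimensional simple Lie algebra over $F$, and $L_p$ is the $p$-closure of $L\cong\ad L$ in $\Der L$. Let $T$ be a torus of maximal dimension in $L_p$ and put $H=\mathfrak c_L(T)$. One calls $T$ \emph{standard} if $[H,H]$ acts nilpotently on $L$.

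Let $\Lambda$ be the $\F_p$-span of the roots of $T$. Its subspaces of dimension one and two will be called \emph{lines} and \emph{planes}. For a subspace $\Pi\subset\Lambda$ put $L(\Pi)=\bigoplus_{\gamma\in\Pi}L_\gamma$, where $L_0=H$, and write $L(\gamma)$ for $L(\F_p\gamma)$. By \cite[Corollary 3.7]{PS4}, the radical of $L(\gamma)$ is $T$-stable, and $L[\gamma]=L(\gamma)/\rad L(\gamma)$ is zero, or $\mathfrak{sl}(2)$, or $W(1;\un1)$, or lies between $H(2;\un1)^{(2)}$ and $H(2;\un1)^{(1)}$. Accordingly $\gamma$, and the line through it, is called \emph{solvable}, \emph{classical}, \emph{Witt} or \emph{Hamiltonian}.

We give a new proof of the main theorem of Premet and Strade \cite{PS5}.

\begin{theo}\label{main}
Suppose that every torus of maximal dimension in $L_p$ is standard and has a Witt or a Hamiltonian root. Then $L$ is of Cartan type.
\end{theo}

If some torus of maximal dimension has only solvable and classical roots, then $L$ is classical or of Cartan type by \cite[Theorems C and D]{PS4}. As in \cite{PS5}, Theorem~\ref{main} therefore gives:

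\begin{theo}
If every torus of maximal dimension in $L_p$ is standard, then $L$ is classical or of Cartan type.
\end{theo}

Nonstandard tori of maximal dimension exist only for $p=5$ \cite{P94}, whence:

\begin{theo}
If $p>5$, then $L$ is classical or of Cartan type.
\end{theo}

For $p>7$ these results are due to Block and Wilson \cite{BW} in the restricted case and to Strade in general. The proof in \cite{PS5} adapts the papers \cite{BOSt,St92,St93,St94} to $p=5,7$ and has to be read alongside them; a connected account is given in \cite{St13}. One first finds a torus with only proper roots and constructs a subalgebra $Q=Q(L,T)$. One then shows that $Q$ is maximal, applies Weisfeiler's theory to the resulting graded algebra, and determines its minimal ideal $S\ot\OO(m;\un1)$ by a study of $2$- and $3$-sections. Finally the standard maximal subalgebra is constructed, in two different ways according as $H(2;\un1;\Phi(\tau))^{(1)}$ does or does not occur among the $2$-sections.

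We keep the torus and the subalgebra $Q$, and obtain both from one lemma on centralizers of toral elements. The remaining steps are replaced by three observations. First, $L=[a,L]+[Q,Q]$ for every root vector $a\notin Q$, and this reduces the study of the weights of $L/Q$ to a little combinatorics. Second, the Jacobi identity makes $L/Q$ a free module over a group algebra, on which $Q$ acts by operators of order at most one. Third, the elements of $L$ that vanish at the closed point of this group algebra form a subalgebra to which the Recognition Theorem applies.

Several ideas are borrowed. Proper roots and their counting under toral switching come from \cite{BW}; the definition of properness used here is that of \cite{PS4}. The subalgebra $Q$ is due to Benkart, Osborn and Strade \cite{BOSt}. The group $\Delta$ of Section~4, and the expectation that $L/Q$ is a module over a truncated polynomial ring at whose closed point one should localize, are Strade's \cite{St93,St94}. The exclusion of Melikian sections in Section~2 is the argument of \cite{PS5}.

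We quote the description of $1$- and $2$-sections from \cite{PS4}, which rests on the rank two classification \cite{PS3}, and the Recognition Theorem. These deep results are equally inputs of \cite{PS5}, and we do not reprove them. They are stated above and in Theorems~\ref{list} and~\ref{rec}. We also use McLaughlin's theorem on transvections and textbook facts on tori and on Lie algebras of Cartan type \cite{St04}. No result of \cite{PS5,BOSt,St92,St93,St94} is quoted.

\smallskip

We end this section with some notation. If $z\in L_\epsilon$, then $z^p$ centralizes $T$, so its semisimple part $s$ lies in $T$. For $\beta\in\Lambda$ put $\beta(z)=\beta(s)^{1/p}$. This is additive in $\beta$, we have $\epsilon(z)=0$, and $\beta(z)^p$ is the only eigenvalue of $z^p$ on $L_\beta$. For $z\in H$ the scalar $\beta(z)$ is the eigenvalue of $z$ itself.

A torus of maximal dimension in a restricted Lie algebra maps onto such a torus in any restricted quotient, and meets any restricted ideal in such a torus \cite[\S1.2]{St04}. So if $\gamma$ is Witt or Hamiltonian, then $T$ acts on $L[\gamma]$ through a one-dimensional torus of the simple algebra $\mathfrak s=L[\gamma]^{(\infty)}$. By Demushkin's theorems \cite[\S7.5]{St04} this torus is conjugate to the span of $z\partial_1$ in the Witt case and of $z\partial_1-x_2\partial_2$ in the Hamiltonian case, where $z=x_1$ or $z=1+x_1$. We call $\gamma$ \emph{proper} if $z=x_1$, that is, if the torus lies in the standard maximal subalgebra $L[\gamma]_{(0)}$. We let $Q(\gamma)\subset L(\gamma)$ be the preimage of $L[\gamma]_{(0)}$. The subalgebra $\mathfrak s_{(0)}$ has codimension $1$, respectively $2$, and is the only proper subalgebra of $\mathfrak s$ of at most that codimension \cite[\S4.2]{St04}. Solvable and classical lines count as proper, and for them $Q(\gamma)=L(\gamma)$.

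\section{Two-sections of $L$}

From now on all tori of maximal dimension in $L_p$ are standard. Let $\Pi$ be a plane and $K$ the quotient of $L(\Pi)$ by its largest solvable $T$-stable ideal. Let $\tS$ be the sum of the minimal $T$-stable ideals of $K$. We regard $K$ as a subalgebra of $\DD=\Der\tS$ and write $\bT$ for the image of $T$ in $\DD$. The type of a line in $\Pi$, its properness, and $Q(\gamma)$ can all be read off from $K$.

\begin{theo}[{\cite[Theorems 4.1, 4.2, 4.4]{PS4}}]\label{list}
Suppose that no plane gives the Melikian algebra $K\cong\mathcal M(1,1)$. Then every plane falls under one of the following cases, and $\dim\bT=2$ in cases {\rm(2)--(4)}.
\begin{itemize}
\item[(1)] $K=K(\mu)$ for some $\mu$, or $K$ is classical simple.
\item[(2)] $\tS=S_1\oplus S_2$, where each $S_i$ is $\mathfrak{sl}(2)$, $W(1;\un1)$ or $H(2;\un1)^{(2)}$.
\item[(3)] $\tS=S\ot\OO(m;\un1)$, where $S$ is one of these three algebras. Let $\pi\colon\DD\to W(m;\un1)$ be the canonical projection. Either $m=1$, $\pi(K)=0$ and $\pi(\bT)\not\subset W(1;\un1)_{(0)}$; or $m=1$ and $\pi(K)=W(1;\un1)$; or $m=2$ and $H(2;\un1)^{(2)}\subset\pi(K)\subset H(2;\un1)$.
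\item[(4)] $\tS=S$ is simple of Cartan type, and one of the following holds:
\begin{itemize}
\item[(a)] $K=S$ is $W(2;\un1)$, $S(3;\un1)^{(1)}$, $H(4;\un1)^{(1)}$ or $K(3;\un1)$;
\item[(b)] $S=H(2;\un1)^{(2)}$; or $K\subset S_p$ and $S$ is $H(2;\un1;\Phi(\tau))^{(1)}$ or $H(2;\un1;\Phi(1))$ (also written $H(2;\un1;\Delta)$);
\item[(c)] $S=W(1;\un2)$ and $K\subset S_p$; or $S=H(2;(2,1))^{(2)}$ and $K\subset H(2;(2,1))_p$.
\end{itemize}
\end{itemize}
\end{theo}

The hypothesis is satisfied. Indeed, $\mathcal M(1,1)$ has a nonstandard two-dimensional torus \cite{P94}. If $K\cong\mathcal M(1,1)$, lift this torus to a torus of $T+L(\Pi)_p$ containing the common kernel of $\Pi$. The lift has maximal dimension and is not standard.

Since $\bT\cap\tS_p$ has maximal dimension among the tori of $\tS_p$, we have $\bT=Fh_1\oplus Fh_2$ with $h_i\in S_i$ in case (2), and $\dim(\bT\cap\tS)=1$ in case (3). In case (4) we have $\bT\subset S_p$ unless $S=H(2;\un1)^{(2)}$.

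Consider case (4). Here $K/S$ is solvable. In (4c) we have $S_p=S\oplus F\partial_1^p$. In (4b) we have $\bT+K\subset W(2;\un1)$ and $\gr S\supset H(2;\un1)^{(2)}$. Moreover $S=(\ker\dv)^{(\infty)}$, where $\dv\colon W(2;\un1)\to\OO(2;\un1)$ is the divergence with respect to the defining form, so that
$$\dv(fD)=f\dv D+Df,\qquad \dv[D,E]=D\dv E-E\dv D .$$
We realize $K(3;\un1)$ on truncated polynomials in $x,y,z$, with contact form $dz-y\,dx$; then $\ad 1=\partial_z$ and $\ad y=-\partial_x$. The natural filtration of $S$ induces filtrations on $\DD$ and its subalgebras, and $\bar t$ denotes the symbol of $t$ in the graded algebra. Put $T_0=\bT\cap\DD_{(0)}$.

\begin{lemm}\label{cent}
In case {\rm(4)} let $0\ne\gamma\in\Pi$, let $t\in\bT$ be a nonzero toral element with $\gamma(t)=0$, and let $M=\bT+K(\gamma)$ be its centralizer in $\bT+K$.
\begin{itemize}
\item[(i)] If $\gamma$ is Witt or Hamiltonian, then the preimage of $L[\gamma]_{(0)}$ in $M$ is $B=Ft+M_{(0)}$. Hence such a $\gamma$ is proper if and only if $\gamma(T_0)\ne0$.
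\item[(ii)] If $t\in T_0$, then $\gamma$ is Witt or Hamiltonian if and only if $t$ has the eigenvalue $0$ on $S/S_{(0)}$.
\item[(iii)] If $t\notin T_0$, then $\gamma$ is Witt or Hamiltonian, except possibly in case {\rm(4b)}, or in case {\rm(4c)} with $t\in S$.
\item[(iv)] If $T_0=0$, then either all lines in $\Pi$ are solvable or at least $p$ of them are improper.
\end{itemize}
\end{lemm}

\begin{proof}
(a) We have $M/\rad M\cong L[\gamma]$. As $\gr\rad M$ is a solvable ideal of $\gr M$, every simple subquotient of $\gr M$ has dimension at most $\dim L[\gamma]$. Also, $M_{(1)}$ is a nilpotent ideal of $B$ of codimension at most $11<p^2-2$, so the image of $B$ cannot contain $H(2;\un1)^{(2)}$. The uniqueness of $\mathfrak s_{(0)}$ now gives two criteria.
\begin{itemize}
\item[(W)] If $B$ is solvable of codimension $\le1$ in $M$, then (i) holds. If moreover $\gr M\supset W(1;\un1)$, then $\gamma$ is Witt.
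\item[(H)] If $B$ has codimension $\le2$ and $H(2;\un1)^{(2)}$ is a subquotient of $\gr M$, then $\gamma$ is Hamiltonian and (i) holds.
\end{itemize}

(b) Let $t\in T_0$. Then $\bar t\neq0$ has degree $0$, and $\gr(M\cap S)$ is its kernel on $\gr S$. Suppose $t$ is invertible on $S/S_{(0)}$, as it always is in case (4c). Then $M\cap S$ is, modulo a nilpotent ideal, the centralizer of $\bar t$ in $\gr_0S$. This last algebra is one of $F$, $\mathfrak{sl}(2)$, $\mathfrak{gl}(2)$, $\mathfrak{sl}(3)$, $\mathfrak{sp}(4)$, so $\gamma$ is solvable or classical. Otherwise, up to a scalar and a linear change of variables, we are in one of these situations:
$$\begin{array}{lll}
S&\bar t&\text{subalgebra of }\gr M\\ \hline
W(2;\un1),\ \text{(4b)}&x_2\partial_2&\{f(x_1)\partial_1-f'(x_1)x_2\partial_2\}\\
S(3;\un1)^{(1)}&x_2\partial_2-x_3\partial_3&\{f(x_1)\partial_1-f'(x_1)x_2\partial_2\}\\
K(3;\un1)&\text{weights }1,-1,0\text{ on }x,y,z&\{f(z)\}\\
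K(3;\un1)&\text{weights }0,1,1\text{ on }x,y,z&\{f(x)y\}\\
H(4;\un1)^{(1)}&x_2\partial_2-x_4\partial_4&H(2;\un1)^{(2)}\text{ in }x_1,x_3
\end{array}$$
In the first four rows the subalgebra is $W(1;\un1)$, $B=M_{(0)}$ has codimension $1$, and $M_{(0)}/M_{(1)}$ is abelian. So (W) applies. In the last row (H) applies.

(c) Let $t\notin T_0$, so that $\bar t$ has negative degree. The operator $1-t^{p-1}$ maps $S$ into $M$, whence $\gr M\supset\bar t^{\,p-1}(\gr S)$. Up to the same normalizations we find:
$$\begin{array}{lll}
S&\bar t&\text{subalgebra of }\gr M\\ \hline
W(2;\un1)&\partial_1&\{f(x_2)\partial_2\}\\
W(1;\un2),\ t\notin S&\partial_1^p&W(1;\un1)\\
K(3;\un1)&y&\{f(z)\}\\ \hline
K(3;\un1)&1&\text{the Poisson algebra in }x,y\\
S(3;\un1)^{(1)}&\partial_1&H(2;\un1)^{(2)}\text{ in }x_2,x_3\\
H(2;(2,1))^{(2)},\ t\notin S&\partial_1^p&H(2;\un1)^{(2)}\\
H(4;\un1)^{(1)}&\partial_1&H(2;\un1)^{(2)}\text{ in }x_2,x_4
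\end{array}$$
The codimension of $B$ in $M$ is $\dim M/M_{(0)}-1$. In the first three rows, and also in case (4b), we have $\dim M/M_{(0)}\le2$; in the third row this is because $\bar t$ does not centralize $\gr_{-1}S$. In these cases $M_{(0)}$ is solvable: either $\gr_0S=F$, or $M_{(0)}$ annihilates the vector $\bar t$ of the two-dimensional space $\gr_{-1}S$. So (W) applies. In the next three rows $\dim M/M_{(0)}\le3$, and (H) applies.

Suppose now that $t\in S$, where $S$ is $H(4;\un1)^{(1)}$ or $H(2;(2,1))^{(2)}$. If $D_H(f)\in S$ commutes with $t$, then $t(f)$ is a constant, and this constant is $0$ because $t$ is semisimple on functions. For $H(4;\un1)^{(1)}$ it follows that $M/M_{(0)}$ is orthogonal to $\bar t$ under the symplectic form, so (H) applies. For $H(2;(2,1))^{(2)}$ one coefficient of $t$ is a unit. Hence the differentials of any two such functions $f$ are proportional, $M\cap S$ is abelian, and $\gamma$ is solvable.

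In case (4c), an element of $S$ whose symbol involves $\partial_1$ in degree $-1$ has its $p$th power outside $S$, so it does not lie in $\bT\cap S$. In particular $t\notin S$ when $S=W(1;\un2)$. This proves (i)--(iii).

(d) Let $T_0=0$. By (i), every Witt or Hamiltonian line is improper. In case (4a) we are done by (iii). In case (4c) the last remark shows that $\bT\not\subset S$, so (iii) applies to at least $p$ lines.

In case (4b) extend $t$ to a toral basis $t,t'$ of $\bT$. This is a basis of $W(2;\un1)$ over $\OO(2;\un1)$. The centralizer of $t$ in $W(2;\un1)$ is $Rt\oplus Rt'$, where $R\cong\OO(1;\un1)$ is the ring of $t$-invariants, $Rt$ is an abelian ideal, and $Rt'\cong W(1;\un1)$. Since $\bT$ normalizes $S$, the functions $\dv t$ and $\dv t'$ are annihilated by $S$, hence constant. For $f,g\in R$ we have
$$\dv(ft+gt')=f\dv t+g\dv t'+t'(g).$$
If $\dv t\ne0$, the divergence-free part of the centralizer is isomorphic to $W(1;\un1)$. Being perfect, it lies in $S$, and $\gamma$ is Witt. This happens for at least $p$ lines unless $\dv\bT=0$. In that event $M\cap S\subset Rt+Ft'$ is solvable for every $t$.
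\end{proof}

We turn to case (3). Let $\mathfrak n$ be the maximal ideal of $\OO(m;\un1)$. If $\pi(D)\in W(m;\un1)_{(0)}$, then $D\in\DD$ induces a derivation $\ev(D)$ of $S=\tS/(S\ot\mathfrak n)$. Let $\DD_{(0)}$ consist of those $D$ for which $\ev(D)$ is defined and preserves $S_{(0)}$, where $S_{(0)}=S$ if $S=\mathfrak{sl}(2)$. Again put $T_0=\bT\cap\DD_{(0)}$. Let $\tilde h$ be a toral element spanning $\bT\cap\tS$, let $h=\ev(\tilde h)\neq0$, and let $\F_p\delta$ be the line vanishing on $\tilde h$. All root spaces off this line lie in $\tS$.

\begin{lemm}\label{tens}
In case {\rm(3)} the following hold.
\begin{itemize}
\item[(i)] If $\pi(K)=0$, then $\delta$ is solvable. Otherwise $\delta$ is Witt or Hamiltonian, $Q(\delta)$ is the preimage of $W(m;\un1)_{(0)}$, and $\delta$ is proper if and only if $\pi(\bT)\subset W(m;\un1)_{(0)}$.
\item[(ii)] If $\pi(\bT)\not\subset W(m;\un1)_{(0)}$ and $\gamma\notin\F_p\delta$, then $\ev(\tS(\gamma))=S$, and $\gamma$ is proper if and only if $h\in S_{(0)}$.
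\item[(iii)] If $\pi(\bT)\subset W(m;\un1)_{(0)}$ and $\gamma\notin\F_p\delta$, then $\gamma$ has the same type and properness for $K$ as for the action of $\ev(\bT)$ on $S$.
\end{itemize}
\end{lemm}

\begin{proof}
We have $\pi(K(\delta))=\pi(K)$, and the kernel of $\pi$ on $K(\delta)$ is solvable because $\mathfrak c_{\Der S}(h)$ is. This gives (i). The kernel of $\ev$ on $\tS$ is nilpotent, which gives (iii). For (ii), let $t$ be a toral element spanning $\ker\gamma\subset\bT$, and choose $x\in\mathfrak n$ with $\pi(t)x\notin\mathfrak n$. For $s\in S$, the element $(1-t^{p-1})(s\ot x^{p-1})$ lies in $\tS(\gamma)$ and evaluates to a nonzero multiple of $s$. Finally, $\bT=Ft+F\tilde h$ acts on this quotient $S$ of $\tS(\gamma)$ through $Fh$.
\end{proof}

In (iii) there are two possibilities. If $\ev(\bT)=Fh$, then the line vanishing on $\bT\cap\ker\ev$ has section $S$, and the other lines have solvable sections in $S$. If $\dim\ev(\bT)=2$, then $S=H(2;\un1)^{(2)}$, and Lemma~\ref{cent} applies, with the same proof, to $\ev(\bT)+S$. In both cases the section of $S$ at $\delta$ is nilpotent. The two lemmas thus have the following consequence.

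\begin{cor}\label{T0}
In cases {\rm(3)} and {\rm(4)} every improper line vanishes on $T_0$. Suppose that $T_0=0$. Then the number of improper lines is $0$ or at least $p$. A proper Witt or Hamiltonian line can occur only in case {\rm(3)}, and it is then $\F_p\delta$. If $\delta$ is improper in case {\rm(3)}, then so are all $p+1$ lines.
\end{cor}

\section{Optimal tori}

Call a torus of maximal dimension \emph{optimal} if it has the least possible number of improper lines.

\begin{prop}\label{opt}
All roots of an optimal torus are proper.
\end{prop}

\begin{proof}
(a) Let $\F_p\alpha$ be an improper line of $T$. In the notation of Section~1, choose $\alpha$ on this line and $u\in L_\alpha$ so that $u$ maps to $-\partial_1\in L[\alpha]$. Let $k$ be minimal with $u^{p^k}\in T$. By \cite{P86},
$$T_u=\{t-\alpha(t)(u+u^p+\dots+u^{p^{k-1}})\mid t\in T\}$$
is a torus of maximal dimension. It contains $\ker\alpha$, so $L(\alpha)$ is the section of a line $\F_p\alpha_u$ of $T_u$. This line is proper, since the switching replaces $(1+x_1)\partial_1$ by $x_1\partial_1$.

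The sections of the planes through $\alpha$ are the centralizers of the subtori of codimension one in $\ker\alpha$. They are therefore also the sections of the planes through $\alpha_u$. As $T+L(\alpha)_p=T_u+L(\alpha)_p$, the algebras $K$ and $\tS$ are the same for both tori. Let $n$ and $n_u$ be the numbers of improper lines in such a plane for $T$ and for $T_u$. Every line other than $\F_p\alpha$ lies in exactly one plane through $\alpha$. So if $n_u<n$ for every plane, then $T$ is not optimal.

(b) In case (1) we have $n=1$ and $n_u=0$. In case (2) only two lines can be nonsolvable. We may assume that $\alpha(h_2)=0$. Then $h_2\in\bT_u$, and the properness of the second line depends only on $h_2$. So $n_u=n-1$.

In cases (3) and (4) we use Corollary~\ref{T0}. If $T_0\ne0$, then $T_0$ is the kernel of $\alpha$ in $\bT$, so it lies in $(T_u)_0$. Only $\alpha_u$ could then be improper, and $n_u=0$. If $T_0=0$, then $n\ge p$. If in addition $(T_u)_0\neq0$, then $n_u\le1$. If instead $(T_u)_0=0$, we are in case (3) and $\alpha_u$ vanishes on $\bT_u\cap\tS$. But then $\alpha\in\F_p\delta$, so that $n=p+1>n_u$.
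\end{proof}

\section{The subalgebra $Q(L,T)$}

From now on $L$ satisfies the hypotheses of Theorem~\ref{main} and $T$ is optimal. Each $Q(\gamma)$ is then $T$-stable and contains $H$. Put
$$Q=\sum_\gamma Q(\gamma),\qquad V=L/Q,$$
write $\bar a\in V$ for the class of $a\in L$, and let $\Omega\neq\emptyset$ be the set of weights of $V$. All weight spaces of $V$ are one-dimensional. A Witt line contains one element of $\Omega$, and a Hamiltonian line contains two opposite ones. In $L[\alpha]$ one sees that
\begin{equation}\label{coroot}
\text{for $\alpha\in\Omega$ and $a\in L_\alpha\setminus Q$ there is $c\in Q_{-\alpha}$ with $\alpha([c,a])=1$.}
\end{equation}

\begin{prop}\label{planes}
The space $Q$ is a subalgebra. Let $\alpha,\beta\in\Omega$ and $a\in L_\alpha\setminus Q$.
\begin{itemize}
\item[(i)] Every coset of $\F_p\alpha$ contains at most two elements of $\Omega$.
\item[(ii)] If $[a,L_{\beta-\alpha}]\not\subset Q$, there are $n\in\{3,4\}$ and $c\in L_{\beta-n\alpha}$ such that $c$, $[a,c]$ and $[a,[a,c]]$ lie in $Q$, but $(\ad a)^nc$ does not.
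\item[(iii)] Let $\Pi$ be a plane spanned by elements of $\Omega$. Then either $[L_\mu,L_{\nu-\mu}]\subset Q$ for some $\mu,\nu\in\Omega\cap\Pi$, or $\Pi$ has one of two types.
\begin{itemize}
\item[(I)] $\Pi$ falls under {\rm(4a)} or {\rm(4b)}, $Q(\Pi)$ is the preimage of $K_{(0)}$, and $V(\Pi)\cong S/S_{(0)}$. The set $\Omega\cap\Pi$ is $\{\mu,\nu\}$, $\{\mu,\nu,-\mu-\nu\}$, $\{\pm\mu,\pm\nu\}$ or $\{\mu,\nu,\mu+\nu\}$, the last exactly when $S=K(3;\un1)$.
\item[(II)] $\Omega\cap\Pi$ is $\mu+\F_p\delta$ or $\pm\mu+\F_p\delta$. The spaces $L_{i\delta}$ with $i\ne0$ act on $V(\Pi)$ by commuting operators, and $\delta([L_\mu,L_{-\mu}])=0$.
\end{itemize}
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $X$ be $W(1;\un1)$, $H(2;\un1)^{(2)}$ or one of the algebras in (4a), and let $v\ne0$ be homogeneous of negative degree. After a linear change of variables $\ad v$ is a partial derivative. Since $p\ge5$, it follows that
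\begin{equation}\label{cube}
(\ad v)^3X\supset X_{<0},\qquad\text{and}\quad 1\in(\ad v)^4X\ \text{ if }X=K(3;\un1).
\end{equation}
This proves all assertions inside a single $1$-section. It remains to examine the planes $\Pi$ that meet $\Omega$, and we may work in $K$.

In case (1) there is nothing more to prove. In case (2) the root spaces of $K$ lie on two lines, and those on different lines commute. So $Q(\Pi)$ is a subalgebra and (i) holds, while $[L_\alpha,L_{\beta-\alpha}]\subset Q$ if $\alpha,\beta$ are independent.

(b) In cases (4a) and (4b) we have $T_0\ne0$ by Lemma~\ref{cent}(i). If $T_0$ were spanned by one toral element $t$, then $t$ would annihilate $\bT/T_0\subset S/S_{(0)}$. By Lemma~\ref{cent}(i),(ii) the line vanishing on $t$ would be improper. Hence $T_0=\bT$, and the same lemma shows that $Q(\Pi)$ is the preimage of $K_{(0)}$. The list in (I) is the list of weights of $S/S_{(0)}$. No three of these weights lie on an affine line, which gives (i). For (ii) lift a weight vector provided by \eqref{cube}, taking $n=4$ if $\alpha$ has degree $-1$ and $\beta$ has degree $-2$, and $n=3$ otherwise.

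(c) In case (4c) we have $0\ne T_0\subset S_{(0)}$, so $T_0$ is spanned by a toral element $h$, which is invertible on $S/S_{(0)}$. Let $\F_p\delta$ be the line vanishing on $h$. All root spaces lie in $S$. If $\gamma(h)\ne0$, the corresponding $t$ is not in $S$, since it commutes with $h$. By Lemma~\ref{cent} and its second table, $\gr S(\gamma)$ then contains $W(1;\un1)$, respectively $H(2;\un1)^{(2)}$, and $V(\gamma)\cong S/S_{(0)}$ as an $h$-module. Put $\ev=\mathrm{id}$ and $\tilde h=h$ in this case.

In case (3) with $\pi(K)=0$, Lemma~\ref{tens} shows that $S\neq\mathfrak{sl}(2)$ and $h\in S_{(0)}$, and that $\ev$ maps $\tS(\gamma)$ onto $S$ whenever $\gamma(\tilde h)\ne0$.

In both cases, then, $\ev$ identifies $V_\gamma$, for $\gamma(\tilde h)\neq0$, with the $\gamma(\tilde h)$-eigenspace of $h$ in $S/S_{(0)}$. So $\Omega\cap\Pi$ is as in (II), and (i) holds. The spaces $K_{i\delta}$ with $i\ne0$ and the space $[K_\mu,K_{-\mu}]$ are mapped by $\ev$ to derivations of $S$ that commute with $h$ and preserve $S_{(0)}$. These act diagonally on $S/S_{(0)}$, which gives the rest of (II). For every $\gamma\ne0$ the space $Q_\gamma$ is the preimage of $K_\gamma\cap\DD_{(0)}$, so $Q(\Pi)$ is a subalgebra. Since $(\beta-3\alpha)(\tilde h)\ne0$, we obtain (ii) by applying \eqref{cube} in the section through $\beta-3\alpha$.

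(d) Finally consider case (3) with $\pi(K)\ne0$. Then $\pi(\bT)\subset W(m;\un1)_{(0)}$. If $\Omega\cap\Pi\subset\F_p\delta$, then $Q(\Pi)$ is the preimage of $W(m;\un1)_{(0)}$, and we are done. Otherwise $S\ne\mathfrak{sl}(2)$, and $\ev(\bT)$ preserves $S_{(0)}$: this is clear if $\ev(\bT)=Fh$, and follows as in (b) if not. Since $\mathfrak c_{\Der S}(h)$ preserves $S_{(0)}$, Lemma~\ref{tens} shows that $Q(\Pi)$ is the preimage of $K\cap\DD_{(0)}$.

Thus $\Omega\cap\Pi=\Omega'\cup\Omega''$, where $\Omega'=\Omega\cap\F_p\delta$ and $\Omega''$ is the set of weights of $S/S_{(0)}$. The latter has at most two elements, with distinct values on $h$. This gives (i). If $\alpha\in\Omega''$ and $\beta\in\Omega'$, then $[L_\alpha,L_{\beta-\alpha}]$ maps into $\tS\subset\ker\pi$, so it lies in $Q$; this gives (iii). If $\alpha,\beta\in\Omega''$, then (ii) follows from \eqref{cube} for $S$. If $\alpha\in\Omega'$ and $\beta\in\Omega''$, choose $s\in S_\beta\setminus S_{(0)}$ and $x\in\mathfrak n$ with $\pi(a)x\notin\mathfrak n$. Then take $n=3$, and let $c$ lift the component of weight $\beta-3\alpha$ of $s\ot x^3$.
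\end{proof}

The next result is where the simplicity of $L$ first enters in an essential way.

\begin{prop}\label{parts}
If $\alpha\in\Omega$ and $a\in L_\alpha\setminus Q$, then $L=[a,L]+[Q,Q]$. Consequently every plane spanned by elements of $\Omega$ has type {\rm(I)} or {\rm(II)}.
\end{prop}

\begin{proof}
Put $J=[a,L]+[Q,Q]$ and $I=[a,L]+Q$. Then $I$ is spanned by $Q$ and the elements $b=(\ad a)^nc$ of Proposition~\ref{planes}(ii). For each $k\in\{n-2,n-1,n\}$ we can write $b=(\ad a)^kc_k$ with $c_k\in Q$. Given $y\in L_\gamma$, Proposition~\ref{planes}(i) lets us choose one of these three $k$ with $\gamma+k\alpha\notin\Omega$. Then $(\ad a)^ky\in Q$, and
$$[b,y]\equiv(-1)^k[c_k,(\ad a)^ky]\pmod{[a,L]}.$$
So $[b,L]\subset J$, and hence $[I,I]\subset J\subset I$.

Thus $I$ is a subalgebra, and it contains $a$ by \eqref{coroot}. If $I\neq L$, then $I_{(1)}=\{w\in I\mid[w,L]\subset I\}$ is an ideal of $I$ which acts nilpotently on $L$, because the filtration of the simple algebra $L$ defined by $I$ is separating. But $I_{(1)}$ contains $a$, and hence the non-nilpotent element $[c,a]$ of \eqref{coroot}. So $I=L$, and $L=[L,L]=J$. In particular, the first alternative of Proposition~\ref{planes}(iii) never occurs.
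\end{proof}

Put $\Delta=\{\delta\in\Lambda\mid\delta(H)=0\}$, and write $\equiv$ for congruence modulo $\Delta$. By \eqref{coroot} we have $\Omega\cap\Delta=\emptyset$, so $L(\Delta)\subset Q$. Call $\gamma$ a \emph{reflection root} if there are $x_\gamma\in Q_\gamma$ and $y_\gamma\in Q_{-\gamma}$ such that $h_\gamma=[x_\gamma,y_\gamma]$ satisfies $\gamma(h_\gamma)=2$. We fix such elements for each reflection root.

\begin{lemm}\label{geom}
\begin{itemize}
\item[(i)] In type {\rm(II)} we have $\delta\in\Delta$. An affine line whose direction is not in $\Delta$ contains at most two elements of $\Omega$.
\item[(ii)] Let $\gamma$ be a reflection root and $\beta\in\Omega$. Then $\beta(h_\gamma)\in\{0,\pm1\}$, and $\beta(h_\gamma)=\mp1$ if and only if $\beta\pm\gamma\in\Omega$. If $\beta(h_\gamma)=-1$, then $x_\gamma$ and $y_\gamma$ are mutually inverse maps between $V_\beta$ and $V_{\beta+\gamma}$. Every element of $Q_\gamma$ acts on $V$ as a multiple of $x_\gamma$.
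\item[(iii)] The difference of two elements of $\Omega$ lies in $\Delta$, or is a reflection root, or lies in $\pm\Omega$. If it is a nonzero element of $\Delta$, then the two elements span a plane of type {\rm(II)} with this direction.
\item[(iv)] If $\mu,\nu,\mu+\nu\in\Omega$, then these are the only elements of $\Omega$ in their span, $\mu-\nu$ is a reflection root, and
$$[L_\mu,L_\nu]\not\subset Q,\qquad Q_{-\mu}V_{\mu+\nu}\ne0,\qquad Q_\mu V_\nu=0.$$
\end{itemize}
\end{lemm}

\begin{proof}
By Proposition~\ref{parts}, an affine line containing three elements of $\Omega$ is a coset of $\F_p\delta$ in a plane of type (II). Let $h=[x,y]$ with $x\in Q_\theta$, $y\in Q_{-\theta}$ and $\theta\neq0$, and consider the action of $h$ along a coset of $\F_p\theta$. If the coset is contained in $\Omega$, then $h$ acts as zero, by (II). If it meets $\Omega$ in $\{\beta,\beta+\theta\}$, then $h$ has trace zero there, so its eigenvalues are $\mp\theta(h)/2$. In all other cases $x$ and $y$ act as zero.

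Hence $h$ has at most three eigenvalues on $V$. If $\mu+\F_p\delta\subset\Omega$, this forces $\delta(h)=0$. The function $\delta=(\mu+\delta)-\mu$ is linear on $H$ and vanishes on $[H,H]$, and by (II) it vanishes on $[L_\mu,L_{-\mu}]$. So $\delta(H)=0$ by Proposition~\ref{parts}. This proves (i). The same description, applied to $h_\gamma$ and to $[x,y_\gamma]$ with $x\in Q_\gamma$, proves (ii).

If $\pm\mu\in\Omega$, then $2\mu$ is a reflection root, as one sees in $L[\mu]$. This gives (iii) inside a line and in type (II). In type (I), the difference of two distinct weights of the same degree is a root of $\gr_0S$, hence a reflection root. Weights of different degrees occur only for $K(3;\un1)$, where their difference lies in $\pm\Omega$. Since $p>3$, a relation as in (iv) is possible only for $S=K(3;\un1)$, with $\mu$ and $\nu$ of degree $-1$. The assertions of (iv) are then properties of that algebra.
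\end{proof}

Call a reflection root $\gamma$ \emph{long} if all $\beta\in\Omega$ with $\beta(h_\gamma)=-1$ are congruent.

\begin{lemm}\label{long}
If $\alpha\in\Omega$ is nonzero on some $h_\gamma$, then $\alpha(h_\gamma)=-1$ for some long reflection root $\gamma$.
\end{lemm}

\begin{proof}
We first prove the following statement about reflection roots $\gamma\not\equiv\gamma'$:
\begin{equation}\label{S}
\alpha(h_\gamma)=\alpha(h_{\gamma'})=-1\ \text{ and }\ \gamma'(h_\gamma)=2\quad\Longrightarrow\quad\gamma(h_{\gamma'})=1 .
\end{equation}
Indeed, $\alpha+\gamma\in\Omega$. If its value on $h_{\gamma'}$ were $-1$, then $\alpha+\gamma+\gamma'\in\Omega$ would have the value $3$ on $h_\gamma$. If the value were $1$, then $\alpha$ and $\alpha\pm(\gamma-\gamma')$ would all lie in $\Omega$. Both contradict Lemma~\ref{geom}, so the value is $0$.

Changing the sign of $\gamma$ if necessary, assume $\alpha(h_\gamma)=-1$. Suppose $\gamma$ is not long, and take $\beta\in\Omega$ with $\beta\not\equiv\alpha$ and $\beta(h_\gamma)=-1$. Then $\gamma_1=(\beta+\gamma)-\alpha$ is a difference of elements of $\Omega$ with $\gamma_1(h_\gamma)=2$. It lies neither in $\Delta$ nor in $\pm\Omega$, so it is a reflection root. Write $h_1=h_{\gamma_1}$. We have $\alpha(h_1)=-1$, and \eqref{S} gives $\gamma(h_1)=1$. Hence $\beta(h_1)=0$.

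We claim that $\gamma_1$ is long. Otherwise the same construction gives $\theta\in\Omega$ and a reflection root $\gamma_2=(\theta+\gamma_1)-\alpha$ such that, with $h_2=h_{\gamma_2}$,
$$\gamma_2(h_1)=2,\qquad\alpha(h_2)=-1,\qquad\gamma_1(h_2)=1.$$
The weights $\theta$ and $\theta+\gamma_1$ differ by $2$ on $h_\gamma$, so $\theta(h_\gamma)=-1$ and $\gamma_2(h_\gamma)=2$. As $\gamma$ and $\gamma_2$ differ on $h_1$, \eqref{S} gives $\gamma(h_2)=1$. Then $\beta=\alpha+\gamma_1-\gamma$ has the value $-1$ on $h_2$. So $\beta+\gamma_2$ lies in $\Omega$ and has the value $2$ on $h_1$, a contradiction.
\end{proof}

Let $\Omega_2$ be the set of elements of $\Omega$ that are sums of two elements of $\Omega$. Put $\Omega_1=\Omega\setminus\Omega_2$, and let $V=V_1\oplus V_2$ be the corresponding decomposition.

\begin{prop}\label{weights}
Two elements of $\Omega_1$ are congruent or differ by a reflection root. Suppose $\Omega_2\ne\emptyset$. Then $\Omega_2$ is the intersection of $\Omega$ with one coset of $\Delta$, its elements vanish on all $h_\gamma$, and $\Omega_2-\Omega_1\subset\Omega_1$. Moreover, no root is Hamiltonian.
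\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{geom}(iii). Let $\zeta=\mu+\nu$ with $\zeta,\mu,\nu\in\Omega$. If $\zeta(h_\gamma)=-1$ with $\gamma$ long, then $\mu$ and $\nu$ take the values $-1$ and $0$ on $h_\gamma$, in some order. So one of them is congruent to $\zeta$ and the other lies in $\Delta$, which is impossible. By Lemma~\ref{long}, sums vanish on all $h_\gamma$. A summand does not, as $\mu(h_{\mu-\nu})=1$. Hence no summand is congruent to a sum.

Now let $\beta\in\Omega$. If $\beta\not\equiv\zeta$, then $\beta-\zeta$ is neither a reflection root nor in $\Omega$. So $\zeta-\beta\in\Omega$, and $\beta$ is a summand. If $\beta\equiv\zeta$, the same reasoning applied to $\beta$ and $\mu$ gives $\beta-\mu\in\Omega$, and $\beta$ is a sum. Finally, if $\pm\beta\in\Omega$, then $\beta(h_{2\beta})\ne0$. So $\beta$ would be a summand, contrary to Lemma~\ref{geom}(iv).
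\end{proof}

Together with Lemma~\ref{geom} this shows which root spaces of $Q$ act on $V$. For $\gamma\in\Omega$ we have
\begin{equation}\label{kill}
Q_\gamma V=0,\qquad Q_{-\gamma}V_1=0 .
\end{equation}
The space $V_1$ is $Q$-stable, and $Q_\gamma V_1\ne0$ only if $\gamma\in\Delta$ or $\gamma$ is a reflection root. Also, $Q_\gamma V_2\ne0$ only if $\gamma\in\Delta$ or $-\gamma\in\Omega_1$. Put $\tV=\bigoplus_{\alpha\in\Omega}L_\alpha$. By \eqref{kill} the Lie product on $\tV$ induces a bracket $V\times V\to V$, which is nonzero on $V_\mu\times V_\nu$ exactly when $\mu+\nu\in\Omega$.

\section{The module $L/Q$}

For $\alpha\in\Omega$ put $\Delta_\alpha=\{\epsilon\in\Delta\mid\alpha+\epsilon\in\Omega\}$. By Lemma~\ref{geom}(iii), the set $\alpha+\Delta_\alpha$ contains the affine line through any two of its points, so $\Delta_\alpha$ is a subspace. Let $V^\alpha$ be the sum of the $V_\beta$ with $\beta\in\alpha+\Delta_\alpha$.

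\begin{lemm}\label{shift}
There are operators $u_\epsilon$ on $V^\alpha$, for $\epsilon\in\Delta_\alpha$, with $u_\epsilon V_\beta=V_{\beta+\epsilon}$ and $u_\epsilon u_\eta=u_{\epsilon+\eta}$, such that the following hold for all $\beta\in\alpha+\Delta_\alpha$ and $\epsilon\in\Delta_\alpha$.
\begin{itemize}
\item[(i)] Every $z\in L_\epsilon$ acts on $V_\beta$ as $\beta(z)u_\epsilon$.
\item[(ii)] If $z=[c,b]$ with $c\in Q_{-\beta}$ and $b\in L_{\beta+\epsilon}$, then $\theta(z)=0$ for all $\theta\in\Delta_\alpha$. For some such $z$ we have $\beta(z)\ne0$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) Let $b,b'$ be root vectors with weights in $\alpha+\Delta_\alpha$. Then $[b,b']\in Q$ by Lemma~\ref{geom}(iv). So for $c\in Q_{-\beta}$ the Jacobi identity gives
\begin{equation}\label{sym}
[c,b]\cdot\bar b'=[c,b']\cdot\bar b .
\end{equation}
Let $a\in L_\beta\setminus Q$ and take $c$ as in \eqref{coroot}. Then $[c,a]$ is the identity on $V^\alpha$, and therefore
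\begin{equation}\label{unit}
[c,b]\cdot\bar a=\bar b .
\end{equation}
Thus $L_\epsilon V_\beta\neq0$ for all $\beta$, and a general element of $L_\epsilon$ is invertible on $V^\alpha$.

(b) Put $u_0=1$, and let $\epsilon\ne0$. For $z\in L_\epsilon$ let $\ell_z$ be the operator acting on $V_\beta$ by $\beta(z)$. As a function of $\beta$ it is affine and constant on the cosets of $\F_p\epsilon$, and $z^p=\ell_z^p$ on $V^\alpha$. Choose $z$ invertible and put $u_\epsilon=\ell_z^{-1}z$, so that $u_\epsilon^p=1$. By (II), any $z'\in L_{k\epsilon}$ with $k\ne0$ commutes with $z$. Along each coset of $\F_p\epsilon$ it is therefore a multiple of $u_\epsilon^k$. Comparing $p$th powers gives $z'=\ell_{z'}u_\epsilon^k$. Hence (i) holds, and $u_{k\epsilon}=u_\epsilon^k$.

(c) To prove $u_\epsilon u_\eta=u_{\epsilon+\eta}$ we may restrict all operators to the sum of the weight spaces over one coset of a plane $P\subset\Delta_\alpha$. For $0\ne\epsilon\in P$ let $\mathfrak d_\epsilon$ be the image of $L_\epsilon$. It has dimension $1$ or $2$.

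Suppose first that all $\mathfrak d_\epsilon$ are one-dimensional. In the notation of \eqref{unit} take $b\in L_{\beta+\epsilon}$ and $b'\in L_{\beta+\eta}$ outside $Q$. Then $z=[c,b]$ and $z'=[c,b']$ span $\mathfrak d_\epsilon$ and $\mathfrak d_\eta$, and
$$zz'\bar a=z\bar b'=z'\bar b=z'z\bar a.$$
Since $\beta$ is arbitrary, all the $\mathfrak d_\epsilon$ commute. So every $\ell_z$ is a scalar and the $u_\epsilon$ commute. The diagonal operator $u_\epsilon u_\eta u_{\epsilon+\eta}^{-1}$ is then a scalar with $p$th power $1$, so it equals $1$.

Suppose next that $\dim\mathfrak d_\epsilon=2$ for some $\epsilon$. Then $\mathfrak d_\epsilon$ contains $\ell u_\epsilon$ for every affine function $\ell$ that is constant along $\epsilon$; in particular it contains $u_\epsilon$. As $(\ad u_\epsilon)^p=0$, there is a nonzero $z\in\mathfrak d_\eta$, for some $\eta\notin\F_p\epsilon$, which commutes with $u_\epsilon$. Then $\ell_z$ is constant along both $\epsilon$ and $\eta$. So $u_\eta$ lies in $\mathfrak d_\eta$ and commutes with $u_\epsilon$. If $\ell$ increases by $1$ along $\eta$, then
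$$[\ell u_\epsilon,u_\epsilon^ku_\eta]=u_\epsilon^{k+1}u_\eta.$$
By induction $u_\epsilon^ku_\eta\in\mathfrak d_{k\epsilon+\eta}$. Its $p$th power is $1$, so it equals $u_{k\epsilon+\eta}$. Taking powers gives the claim on all of $P$.

(d) The last assertion of (ii) follows from \eqref{unit}. Now let $c\in Q_{-\beta}$ be arbitrary. If $b\in Q$, then $[c,b]$ annihilates $V^\alpha$ by \eqref{sym}, and (ii) holds. Otherwise we may assume $b=b_\epsilon$, where the $b_\eta\in L_{\beta+\eta}$ are lifts of $u_\eta\bar a$. Put $z_\eta=[c,b_\eta]$. By (i), the identity \eqref{sym} reads
$$(\beta+\theta)(z_\eta)=(\beta+\eta)(z_\theta).$$
Since $z_0\in H$, the case $\theta=0$ shows that $\beta(z_\eta)=\beta(z_0)$. So $\theta(z_\eta)$ is symmetric in $\theta$ and $\eta$, hence biadditive. It vanishes for $\theta=\eta$, and is therefore zero.
\end{proof}

By Proposition~\ref{weights} and Lemma~\ref{geom}(ii), the space $\Delta_\alpha$ is the same for all $\alpha\in\Omega_1$. Call it $\Delta'$, and let $A=\bigoplus_{\epsilon\in\Delta'}Fu_\epsilon$ be its group algebra. Then $V_1$ is a free $A$-module. For a root vector $z\in L_\epsilon$ define $\rho(z)\in\Der A$ by
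$$\rho(z)u_\theta=\theta(z)u_{\epsilon+\theta}\quad\text{if }\epsilon\in\Delta',\qquad\rho(z)=0\quad\text{otherwise.}$$

\begin{prop}\label{module}
We have $\Delta_\alpha=\Delta'$ for all $\alpha\in\Omega$, so that $V$ is a free $A$-module. The map $\rho$ extends linearly to $L$ and is a Lie homomorphism on $Q$. Furthermore:
\begin{itemize}
\item[(i)] $[x,f]=\rho(x)(f)$ as operators on $V$, for all $x\in Q$ and $f\in A$;
\item[(ii)] $\rho([Q,\tV])=0$, so $\kappa(\bar a,\bar b)=\rho([a,b])$ is well defined for $a,b\in\tV$;
\item[(iii)] $\kappa$ vanishes on all pairs $V^\alpha\times V^\beta$ except possibly $V^\alpha\times V^{-\alpha}$ with $\pm\alpha\in\Omega$, and its values span $\rho(L)$; in particular $\rho=0$ if $\Omega_2\ne\emptyset$;
\item[(iv)] the bracket $V\times V\to V$ is $A$-bilinear.
\end{itemize}
\end{prop}

\begin{proof}
(a) We first prove (i) on $V_1$. For $x\in L(\Delta)$ this is Lemma~\ref{shift}(i). It remains to show that $x=x_\gamma$ commutes with $u_\epsilon$ for every reflection root $\gamma$. Let $y=y_\gamma$ and $\alpha(h_\gamma)=-1$, and choose $z\in L_\epsilon$ invertible on $V^{\alpha+\gamma}$. On $V^\alpha$ we have $y=0$ and $yx=1$, so the element $z+[y,[z,x]]$ of $L_\epsilon$ acts there as $x^{-1}zx$. Hence $x^{-1}u_\epsilon x$ is a multiple of $u_\epsilon$ along each coset of $\F_p\epsilon$. Its $p$th power is $1$, so it equals $u_\epsilon$.

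It follows that $\rho$ is linear, and a homomorphism on $Q$. By Lemma~\ref{shift}(ii) we have $\rho([Q,L_\alpha])=0$ for $\alpha\in\Omega_1$.

(b) Let $\zeta=\mu+\nu\in\Omega_2$. Proposition~\ref{weights} gives $\Delta_\zeta\subset\Delta'$. For the converse take $b\in L_\mu$, $n\in L_\nu$ and $c\in Q_{-\mu}$ with $[c,[b,n]]\notin Q$. For $\eta,\theta\in\Delta'$ let $b_\eta$ and $n_\theta$ be root vectors lifting $u_\eta\bar b$ and $u_\theta\bar n$. Define $g(\eta,\theta)\in F$ by letting $g(\eta,\theta)u_{\eta+\theta}\bar n$ be the class of
$$[c,[b_\eta,n_\theta]]=[[c,b_\eta],n_\theta]-[[c,n_\theta],b_\eta].$$
By (a) and \eqref{kill}, both $[c,b_\eta]$ and $[c,n_\theta]$ lie in $Q$ and act $A$-linearly on $V_1$. So $g$ is a function of $\eta$ plus a function of $\theta$. It vanishes when $\eta+\theta\notin\Delta_\zeta$. If there were $\epsilon\in\Delta'\setminus\Delta_\zeta$, we would get
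$$g(0,0)=g(\epsilon,0)+g(0,\epsilon)-g(\epsilon,\epsilon)=0,$$
contrary to the choice of $c$. Thus $\Delta_\zeta=\Delta'$, and Lemma~\ref{shift}(ii) now gives (ii) in full.

(c) Since $L$ is simple, it coincides with the ideal generated by the $L_\gamma$ with $\gamma\notin\Delta$. So $L(\Delta)$ is spanned by brackets of two such root spaces. By (a) and (ii), $\rho$ vanishes on such a bracket unless both weights lie in $\Omega$ and their sum lies in $\Delta'$. This gives (iii), the last assertion by Proposition~\ref{weights}.

(d) It remains to prove (iv), and (i) on $V_2$. We may assume $\Omega_2\neq\emptyset$, so that $\rho=0$. Let $\zeta=\mu+\nu\in\Omega_2$, $v\in V^\mu$ and $w\in V^\nu$. For $z\in L_\epsilon$ with $\epsilon\in\Delta'$ we have
$$\zeta(z)\,u_\epsilon[v,w]=\mu(z)[u_\epsilon v,w]+\nu(z)[v,u_\epsilon w].$$
The element $z=[x_{\mu-\nu+\epsilon},y_{\mu-\nu}]$ annihilates $V_2$ but not $V_\mu$, so $\zeta(z)=0\ne\mu(z)$. This gives $[u_\epsilon v,w]=[v,u_\epsilon w]$. Taking next any $z$ with $\zeta(z)\ne0$ gives (iv).

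Finally let $x\in Q_{-\mu}$ with $\mu\in\Omega_1$, and let $b\in L_\mu\setminus Q$. For a root vector $a$ with weight in $\Omega_2$ we have $[a,b]\in Q$, whence $[x\bar a,\bar b]=[x,b]\cdot\bar a$. Here $[x,b]\in H$ acts on $V_2$ as a scalar, and $[\,\cdot\,,\bar b]\colon V^{\zeta-\mu}\to V_2$ is an isomorphism of $A$-modules. So $x$ is $A$-linear on $V_2$. Together with Lemma~\ref{shift}(i) this proves (i).
\end{proof}

The next lemma accounts for the algebras treated separately in \cite{St94}.

\begin{lemm}\label{poisson}
Let $\pm\alpha\in\Omega$, $0\ne\bar a\in V_\alpha$ and $0\neq\bar b\in V_{-\alpha}$. There is a skew-symmetric biderivation $\{\,,\}_\alpha$ of $A$ such that $\kappa(f\bar a,g\bar b)=\{fg,\,\cdot\,\}_\alpha$ for all $f,g\in A$.
\end{lemm}

\begin{proof}
By Lemma~\ref{shift}(ii) there is $z\in L_\epsilon$ with $\rho(z)=0$ and $\alpha(z)\ne0$. It acts on $V^{\pm\alpha}$ as $\pm\alpha(z)u_\epsilon$, and $\kappa(zv,w)+\kappa(v,zw)=0$. Hence $\kappa(f\bar a,g\bar b)$ depends only on $fg$. Write
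$$\kappa(u_\epsilon\bar a,\bar b)\,u_\eta=\lambda_\epsilon(\eta)u_{\epsilon+\eta}.$$
Each $\lambda_\epsilon$ is additive, $\lambda_\epsilon(\epsilon)=0$, and $\lambda_0=0$. It suffices to show that $\lambda_\epsilon$ is additive in $\epsilon$, for then $\lambda$ is an alternating biadditive form.

Let $a_\epsilon$ and $b_\theta$ be root vectors lifting $u_\epsilon\bar a$ and $u_\theta\bar b$. The element $[a_\epsilon,a_\eta]$ lies in $Q$ and acts $A$-linearly, say $u_\theta\bar b\mapsto g(\epsilon,\eta)u_{\epsilon+\eta+\theta}\bar a$. Put $s(\epsilon,\theta)=\alpha([a_\epsilon,b_\theta])$. The Jacobi identity for $a_\epsilon,a_\eta,b_\theta$ reads
$$g(\epsilon,\eta)=s(\epsilon,\theta)+\lambda_{\epsilon+\theta}(\eta)-s(\eta,\theta)-\lambda_{\eta+\theta}(\epsilon).$$
Forming $g(\epsilon,\eta)-g(\epsilon,0)-g(0,\eta)$ eliminates $s$ and shows that
$$\lambda_{\epsilon+\theta}(\eta)-\lambda_\theta(\eta)-\lambda_{\eta+\theta}(\epsilon)+\lambda_\theta(\epsilon)$$
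does not depend on $\theta$. Comparing with $\theta=0$, we find that
$$\tau(\epsilon,\theta,\eta)=\lambda_{\epsilon+\theta}(\eta)-\lambda_\epsilon(\eta)-\lambda_\theta(\eta)$$
is symmetric in $\epsilon$ and $\eta$. It is visibly symmetric in $\epsilon$ and $\theta$, and additive in $\eta$. So $\tau$ is a symmetric triadditive form with $\tau(\epsilon,\epsilon,\epsilon)=0$. As $p>3$, it vanishes.
\end{proof}

\section{Classification results}

Let $L_{(0)}$ be a maximal subalgebra of $L$, and let $L_{(-1)}/L_{(0)}$ be an irreducible $L_{(0)}$-submodule of $L/L_{(0)}$. The \emph{standard filtration} of this pair is given by
$$L_{(i+1)}=\{x\in L_{(i)}\mid[x,L_{(-1)}]\subset L_{(i)}\},\qquad L_{(-i-1)}=L_{(-i)}+[L_{(-i)},L_{(-1)}]$$
for $i\ge0$ and $i\geq1$ respectively. Let $G=\bigoplus_{i=-q}^rG_i$ be the associated graded algebra, with $G_{-q}\ne0\ne G_r$.

\begin{theo}[{Recognition Theorem; \cite[Theorem 5.6.2]{St04}, \cite{BGP}}]\label{rec}
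Suppose that $q\le r$, and that no nonzero element of $\bigoplus_{i\le0}G_i$ centralizes $G_1$. Suppose also that $G_0$ is a direct sum of ideals, each of which is abelian, classical simple, or one of $\mathfrak{gl}(n)$, $\mathfrak{sl}(n)$, $\mathfrak{pgl}(n)$ with $p\mid n$. Then $L$ is classical, or of Cartan type, or a Melikian algebra with its natural filtration, in which case $q=3$.
\end{theo}

We shall identify $G_0$ by means of McLaughlin's theorem \cite{McL}. Over our field it says that an irreducible subgroup of $\mathrm{SL}(N)$ generated by groups $1+Fx$, with $x$ of rank one and $x^2=0$, is $\mathrm{SL}(N)$ or $\mathrm{Sp}(N)$.

\begin{lemm}\label{linear}
Let $\mathfrak g\subset\mathfrak{gl}(N)$ be a Lie subalgebra. Suppose that the elements of $\mathfrak g$ with square zero act irreducibly on $N$, and that one of them, $x_0$, has rank one. Then $\mathfrak g$ is $\mathfrak{sl}(N)$, $\mathfrak{gl}(N)$, $\mathfrak{sp}(N)$ or $\mathfrak{csp}(N)$.
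\end{lemm}

\begin{proof}
If $x^2=0$, then $(1+x)y(1-x)=y+[x,y]+\frac12[x,[x,y]]$. So the groups $1+Fx$, with $x\in\mathfrak g$ and $x^2=0$, generate a connected irreducible group $X$ normalizing $\mathfrak g$. Let $Y$ be the normal closure of $1+Fx_0$ in $X$. By Clifford's theorem and connectedness, $N$ is an isotypic semisimple $Y$-module. Since $x_0$ has rank one, $N$ is irreducible under $Y$. Hence $Y$ is $\mathrm{SL}(N)$ or $\mathrm{Sp}(N)$, and the conjugates of $x_0$ span $\mathfrak{sl}(N)$ or $\mathfrak{sp}(N)$.

In the first case we are done. In the second, $\mathfrak g$ is the sum of $\mathfrak{sp}(N)$ and a $Y$-module of self-adjoint operators. If that module does not consist of scalars, it contains a vector $x$ of nonzero weight, and $x^2=0$. Then $1+x\in X$ normalizes $\mathrm{Sp}(N)$, although $(1+x)^*(1+x)=1+2x$ is not a scalar. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
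(a) The algebra $A$ is local. Let $\m$ be its maximal ideal, and write $f(0)$ for the class of $f\in A$ in $A/\m=F$. Define
\begin{equation}\label{L0}
L_{(0)}=\{x\in L\mid\bar x\in\m V\ \text{ and }\ \rho(x)\m\subset\m\}.
\end{equation}
As $\rho$ vanishes on $\tV$, we have $L_{(0)}=Q'+P$, where $Q'=Q\cap L_{(0)}$ and $P=\tV\cap L_{(0)}$. The space $Q'$ is a subalgebra, since $\rho$ is a homomorphism on $Q$. Proposition~\ref{module}(i),(ii) gives $[Q',P]\subset L_{(0)}$. The image of $[P,P]$ in $V$ lies in $\m V$ by Proposition~\ref{module}(iv). By Lemma~\ref{poisson}, $\rho([P,P])$ is spanned by derivations $\{f,\,\cdot\,\}_\alpha$ with $f\in\m^2$, and these preserve $\m$. So $L_{(0)}$ is a subalgebra.

We have $L/L_{(0)}=U_1\oplus U_2\oplus E$. Here $U_i=V_i/\m V_i$, and $E$ is the space of tangent vectors $f\mapsto(\rho(z)f)(0)$ with $z\in L(\Delta)$. The space $U_1$ is the direct sum of the one-dimensional spaces $U^\alpha=V^\alpha/\m V^\alpha$, one for each congruence class in $\Omega_1$, and $\dim U_2\le1$. Put $N=U_1\oplus E$, and let $L_{(-1)}$ be its preimage in $L$.

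If $\Omega_2=\emptyset$, then $L_{(-1)}=L$. Otherwise $\rho=0$, $E=0$ and $Q\subset L_{(0)}$, and $P$ acts trivially on $L/L_{(0)}$. In that case $N$ is $L_{(0)}$-stable because $V_1$ is $Q$-stable, and $L=L_{(-1)}+[L_{(-1)},L_{(-1)}]$. Let $G_0$ be the image of $L_{(0)}$ in $\mathfrak{gl}(N)$.

(b) We claim that $N$ is irreducible and that $G_0$ is one of $\mathfrak{sl}(N)$, $\mathfrak{gl}(N)$, $\mathfrak{sp}(N)$, $\mathfrak{csp}(N)$. If $\Omega_1$ is a single congruence class, there is no Hamiltonian root. Then $E=0$, $\dim N=1$, and $G_0=\mathfrak{gl}(N)$ by \eqref{coroot}. Suppose there are at least two classes.

For $\gamma\notin\Delta$ the space $Q_\gamma$ lies in $L_{(0)}$, annihilates $E$, and acts on $U_1$ through its action on $V_1$. So $x_\gamma$ and $y_\gamma$ have square zero on $N$ for every reflection root $\gamma$. By Lemma~\ref{long} some $x_\gamma$ has rank one. The elements $h_\gamma$ separate the spaces $U^\alpha$ from each other and from $E$, and $x_{\beta-\alpha}$ maps $U^\alpha$ onto $U^\beta$. Hence a subspace stable under all $x_\gamma$ and $y_\gamma$ either contains $U_1$ or lies in $E$.

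If $E\ne0$, there are Hamiltonian roots. In the notation of Lemma~\ref{poisson} let $f\in\m$, and let $w\in P$ be a lift of $f\bar a$ with weights in $\alpha+\Delta'$. Then $w$ acts on $N$ by
$$\bar b\longmapsto\{f,\,\cdot\,\}_\alpha(0)\in E,\qquad\xi\longmapsto-\xi(f)\,\bar a\quad(\xi\in E),$$
and annihilates every $U^\beta$ other than $U^{-\alpha}$. Since $\{f,f\}_\alpha=0$, its square is zero. No nonzero $\xi\in E$ is annihilated by all such $w$. By Proposition~\ref{module}(iii), the images of $U_1$ under these elements span $E$. So in every case the elements of $G_0$ with square zero act irreducibly, and Lemma~\ref{linear} proves the claim.

(c) Define the subspaces $L_{(i)}$ by the formulas above. By \eqref{kill} we have $Q_{-\alpha}\subset L_{(1)}$ for all $\alpha\in\Omega$. For $\alpha\in\Omega_1$, the element $c$ of \eqref{coroot} has a nonzero image in $G_1$, of weight $-\alpha$. So $G_1\ne0$ and $[G_1,G_{-1}]\ne0$. As $G_{-1}=N$ is irreducible, no nonzero element of $G_{-1}$ centralizes $G_1$. A nonzero ideal of $G_0$ contains either the identity of $N$ or all the $h_\gamma$. The identity acts on $G_1$ as $-1$, and a suitable $h_\gamma$ acts nontrivially on the image of $c$. So no nonzero element of $G_0$ centralizes $G_1$. If $\Omega_2=\emptyset$, then $L_{(0)}$ is maximal and $q=1\le r$.

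Suppose $\zeta=\mu+\nu\in\Omega_2$. Then $q=2$ and $G_{-2}=U_2$. Since $Q_{-\mu}V_\zeta=V_\nu$, we have $[G_1,G_{-2}]\ne0$. Hence every nonzero $L_{(0)}$-submodule of $L/L_{(0)}$ contains $N$, and $L_{(0)}$ is maximal. For $\beta\in\Omega_1$ we have $\zeta-\beta\in\Omega_1$, and no root is Hamiltonian, so $[Q_{-\zeta},L_\beta]\subset Q_{\beta-\zeta}\subset L_{(1)}$. Thus $0\ne Q_{-\zeta}\subset L_{(2)}$, and $r\ge2$.

(d) Theorem~\ref{rec} now applies, with $q\le2$. So $L$ is classical or of Cartan type. A classical simple Lie algebra has a torus of maximal dimension all of whose roots are classical, and this is excluded by hypothesis. Therefore $L$ is of Cartan type.
\end{proof}

\end{document}
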